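# Predicting Martin-Löf random sequences: every universal semimeasure fails, and a square-root mixture is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutter and Muchnik asked whether some universal enumerable semimeasure converges to the true computable measure on all Martin-Löf random sequences. We show that none does. Convergence fails for every universal semimeasure and every non-atomic computable measure. We then construct an enumerable semimeasure whose total Hellinger error on every $\mu$-random sequence is linear in the complexity of $\mu$ plus the randomness deficiency. The best previous bound for arbitrary computable measures was exponential. The linear bound is optimal up to a constant factor, even among noncomputable predictors.

## 1. Background and results

Let $X$ be an alphabet with $q\ge2$ symbols. We write $\varnothing$ for the empty string, $x\preceq y$ if $x$ is a prefix of $y$, and $x\prec y$ if it is a proper prefix. The set of infinite extensions of $x$ is $[x]$.

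A *semimeasure* is a function $\nu:X^*\to[0,1]$ with $\nu(x)\ge\sum_a\nu(xa)$. Its predictions are $\nu(a|x)=\nu(xa)/\nu(x)$. *Enumerable* means lower semicomputable. An enumerable semimeasure $M$ is *universal* if for every enumerable semimeasure $\nu$ there is $c>0$ with $M\ge c\nu$.

Let $\mu$ be a computable probability measure and $K(\mu)$ its prefix complexity. "Random" always means Martin-Löf random. The randomness deficiency is

$$d_\mu(x)=\max\Big\{0,\log_2\frac{M(x)}{\mu(x)}\Big\},\qquad d_\mu(\omega)=\sup_n d_\mu(\omega_{1:n}).$$

A sequence $\omega$ is $\mu$-random if and only if $d_\mu(\omega)<\infty$ [6]. For nonnegative vectors put

$$h(p,p')=\sum_a\big(\sqrt{p(a)}-\sqrt{p'(a)}\big)^2 .$$

### Previous results

Solomonoff [8] proved that the predictions of $M$ converge to those of $\mu$ with $\mu$-probability one. The following was known about individual random sequences.

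**Negative results.** Hutter and Muchnik [3, Theorem 6] showed that *some* universal semimeasure fails to converge on a uniformly random sequence. Lattimore and Hutter [4] extended this to all universal *mixtures* and their normalizations. These are weighted sums of all enumerable semimeasures, and they form a proper subclass of the universal semimeasures [11]. Whether some universal semimeasure converges on all random sequences was posed as an open problem in [3, Section 7] and again in [2, Problem 4(i)].

**Positive results.** Hutter and Muchnik [3, Theorem 11] constructed a non-universal enumerable semimeasure that converges on all $\mu$-random sequences, for all computable $\mu$. They obtained no rate for it and left convergence in ratio open. For an auxiliary non-enumerable measure they obtained an error bound doubly exponential in $K(\mu)$.

Milovanov [7] gave a minimum description length predictor with total squared error

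$$O\big((K(\mu)+d_\mu(\omega))\,2^{(3K(\mu)+d_\mu(\omega))/2}\big).$$

He obtained polynomial bounds when $\mu$ lies in a given effectively enumerable class of measures that is closed under averaging. The class of all computable measures is not effectively enumerable.

### New results

**Theorem 1.** *Let $M$ be any universal semimeasure and let $\varepsilon>0$.*

*(a) For every non-atomic computable measure $\mu$ there is a $\mu$-random $\alpha$ such that, for infinitely many $n$,*

$$\sum_{a\in X}M(a|\alpha_{<n})<\varepsilon\qquad\text{and}\qquad \mu(\alpha_n|\alpha_{<n})\ge\frac1{4q}.$$

*(b) Let $\mu$ be a computable i.i.d. measure giving every symbol positive probability. There is a $\mu$-random $\alpha$ for which both of the sets*

$$\Big\{n:\sum_aM(a|\alpha_{<n})<\varepsilon\Big\},\qquad \{n:M(\alpha_n|\alpha_{<n})>1-\varepsilon\}$$

*have positive lower density.*

Part (a) settles the open problem: for small $\varepsilon$, convergence fails on the observed symbols, both in difference and in ratio. Normalizing $M$ only increases its predictions, so part (b) shows that normalization does not restore convergence.

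For the positive result, let $f_1,f_2,\dots$ be a standard effective list of the partial computable maps from $X^*$ to strictly positive rational probability vectors on $X$. Where $f_i$ is undefined, read $f_i(\cdot|x)$ as the zero vector. Put

$$\nu_i(x)=\prod_{t=1}^{|x|}f_i(x_t|x_{<t}),\qquad \kappa_i=2^{-K(i)},\qquad W(x)=\Big(\sum_i\kappa_i\sqrt{\nu_i(x)}\Big)^2 .$$

**Theorem 2.** *$W$ is a strictly positive enumerable semimeasure. There is a constant $C$ such that, for every computable measure $\mu$ and every string $x$ with $\mu(x)>0$,*

$$\sum_{t=1}^{|x|}\ell_t\le C\big(K(\mu)+d_\mu(x)+1\big),$$

*where*

$$\ell_t=h\big(W(\cdot|x_{<t}),\mu(\cdot|x_{<t})\big)+\min\Bigg\{1,\Bigg(\sqrt{\frac{W(x_t|x_{<t})}{\mu(x_t|x_{<t})}}-1\Bigg)^2\Bigg\}.$$

*In particular, on every $\mu$-random $\omega$ the total Hellinger error is $O(K(\mu)+d_\mu(\omega)+1)$, and $W(\omega_t|\omega_{<t})/\mu(\omega_t|\omega_{<t})\to1$.*

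Squared error is at most $4h$, so this improves Milovanov's bound from exponential to linear, using a different predictor. The constant $C$ depends only on the alphabet, on $M$, and on the coding conventions. We do not optimize it. Section 5 shows that both theorems are sharp.

## 2. Standard facts

**(F1)** If $\xi_1,\xi_2,\dots$ are uniformly enumerable semimeasures, then $M\ge ck^{-2}\xi_k$ for some $c>0$ and all $k$. If a fixed algorithm enumerates a semimeasure $\xi$ from a shortest program for $\mu$, then $M\ge c2^{-K(\mu)}\xi$, with $c>0$ independent of $\mu$. See [5] or [3, Section 2].

**(F2)** If for some $c$ we have $M(\omega_{1:n})\le c\mu(\omega_{1:n})$ for infinitely many $n$, then $\omega$ is $\mu$-random.

Indeed, suppose $\omega\in\bigcap_jU_j$, where the $U_j$ are uniformly effectively open and $\mu(U_j)\le4^{-j}$. Then $x\mapsto\sum_{j\ge1}2^j\mu([x]\cap U_j)$ is an enumerable semimeasure. For each $j$ it is at least $2^j\mu(x)$ on all long prefixes $x$ of $\omega$. Hence $M/\mu\to\infty$ along $\omega$.

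**(F3)** (Ville's inequality.) A nonnegative supermartingale starting at $s_0$ reaches $s>0$ with probability at most $s_0/s$.

## 3. Proof of Theorem 1

We build a semimeasure that holds most of its mass back at a string $y$. If $M$ commits substantial mass to a successor $ya$, we send the reserve to a different successor. A bound on the mass of $M$ then yields a random path along which $M$ repeatedly fails to commit.

This combines the classical diagonal argument against computable predictors with the idea from [3] of placing mass along approximations to a random sequence.

### 3.1 The main lemma

Let $\eta\in(0,1)$ be computable. An *$\eta$-block system* for $\mu$ consists of a nonempty c.e. set $Y$ of strings of positive measure and an algorithm that produces the following from each $y\in Y$.

1. A finite prefix-free set $\mathcal C(y)\subseteq Y$ of proper extensions of $y$, and positive computable reals $p_y(z)$ for $z\in\mathcal C(y)$, such that
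$$\sum_zp_y(z)=1,\qquad p_y(z)\le(1+2^{-|y|})\frac{\mu(z)}{\mu(y)}.$$
2. A set $\mathcal E(y)\subseteq\mathcal C(y)$ of *early* extensions, with $\eta/4\le p_y(\mathcal E(y))\le\eta$. The other members of $\mathcal C(y)$ are *late*.
3. For each $a\in X$, a string $\operatorname{esc}(y,a)\in Y$ extending $ya'$ for some $a'\ne a$.

**Lemma 3.** *From an $\eta$-block system one can effectively construct an enumerable semimeasure $\xi$ with the following property. There are a $\mu$-random $\alpha$, prefixes $y_0\prec y_1\prec\cdots$ of $\alpha$, and numbers $w_j>0$ such that:*

*(i) $y_{j+1}\in\mathcal C(y_j)$, $\;w_{j+1}=w_jp_{y_j}(y_{j+1})$, and $\xi(y_j)\ge w_j$;*

*(ii) if $y_{j+1}\in\mathcal E(y_j)$, then $M(y_ja)\le2\eta w_j$ for every $a\in X$;*

*(iii) $y_{j+1}\in\mathcal E(y_j)$ for infinitely many $j$.*

**Proof.** *Construction.* We enumerate a tree of *states*. Each state has a label $(y,w)$, consisting of a string $y\in Y$ and a computable weight $w>0$. Different states may have the same label. The root has the first string enumerated in $Y$ and weight $1$.

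When a state $(y,w)$ is created, create its early children $(z,wp_y(z))$ for $z\in\mathcal E(y)$. The state then waits for one of two events:

- **(R)** The enumeration of $M$ shows that $M(ya)>2\eta w$ for some $a$.
- **(L)** All its early children have been *closed*, as defined below.

The state acts only on the first event detected. On (R) it creates one more child, $(\operatorname{esc}(y,a),(1-\eta)w)$. On (L) it creates the late children $(z,wp_y(z))$ for $z\in\mathcal C(y)\setminus\mathcal E(y)$.

A state $(y,w)$ is declared closed once one of the following is detected:

- **(C1)** $M(y)>2w$.
- **(C2)** It has acted on (R).
- **(C3)** It has acted on (L), and all its children are closed.

Closing a state does not stop any activity. All these events are semidecidable, and we dovetail the procedures of all states.

*The semimeasure.* The children of a state of weight $w$ have total weight at most $w$, and their strings properly extend its string. Hence any antichain in the subtree of that state has total weight at most $w$.

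Let $\xi(x)$ be the total weight of the states that are the first on their branch to have a string extending $x$. This function is enumerable, and $\xi(\varnothing)=1$. The states counted for the strings $xa$, $a\in X$, together form an antichain, and each lies in the subtree of a state counted for $x$. So $\xi$ is a semimeasure. Every state $(y,w)$ is counted for its own string, so $\xi(y)\ge w$.

*Some state never closes.* Let

$$v=\inf\{M(y)/w:\ (y,w)\text{ is a state}\}.$$

The root shows that $0\le v\le1$. We claim that every closed state satisfies

$$M(y)\ge(v+\eta)w. \tag{1}$$

We use induction on the time of closing. In case (C1), the claim follows from $v+\eta\le2$. In case (C2), the strings $ya$ and $\operatorname{esc}(y,a)$ are incomparable extensions of $y$, so

$$M(y)\ge M(ya)+M(\operatorname{esc}(y,a))\ge2\eta w+v(1-\eta)w\ge(v+\eta)w.$$

In case (C3), the induction hypothesis gives

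$$M(y)\ge\sum_{z\in\mathcal C(y)}M(z)\ge(v+\eta)\sum_zwp_y(z)=(v+\eta)w.$$

This proves (1). By the definition of $v$, some state $(y_0,w_0)$ violates (1), and so it never closes.

*The path.* Suppose $(y_j,w_j)$ never closes. Then it never acts on (R). There are two cases.

If some early child never closes, take it as $(y_{j+1},w_{j+1})$. Here (L) never occurs. So (R) never occurs either, because otherwise the state would act on it. Hence $M(y_ja)\le2\eta w_j$ for all $a$.

Otherwise (L) occurs, and the state acts on it. By (C3), some late child never closes. Take it as $(y_{j+1},w_{j+1})$.

Let $\alpha$ be the limit of the $y_j$. Properties (i) and (ii) hold by construction. Since (C1) never applies on the path,

$$M(y_j)\le2w_j\le\frac{2w_0}{\mu(y_0)}\Big(\prod_{n\ge0}(1+2^{-n})\Big)\mu(y_j).$$

By (F2), $\alpha$ is $\mu$-random.

Finally, the early extensions of any $y\in Y$ have total $\mu$-measure at least $(\eta/8)\mu(y)$. So the strings reached from $y_j$ by $m$ consecutive late steps have total measure at most $(1-\eta/8)^m$. For fixed $j$, these sets give a Martin-Löf test. Since $\alpha$ passes it, (iii) follows. ∎

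### 3.2 Proof of part (a)

Let $Y$ be the c.e. set of strings $y$ such that $\mu(ya)>0$ for at least two symbols $a$. For almost every sequence, all prefixes have positive measure. These measures tend to zero because $\mu$ is non-atomic. Hence almost every sequence has infinitely many prefixes in $Y$.

Fix $k\ge1$, put $\eta=q^{-k}$, and let $y\in Y$. The strings $z\in Y$ with $z\succ y$ and $\mu(z)<\eta\mu(y)/4$ form a c.e. set whose cylinders cover $[y]$ up to a null set. Search for a finite prefix-free subset $\mathcal C(y)$ whose total measure exceeds $\mu(y)/(1+2^{-|y|})$. Let $p_y$ be $\mu$ normalized on $\mathcal C(y)$. Then condition 1 holds, and each $p_y(z)<\eta/2$.

Next find a symbol $a(y)$ such that the members of $\mathcal C(y)$ extending $ya(y)$ have $p_y$-mass greater than $1/(2q)$. Then

$$\mu(a(y)|y)\ge1/(4q).$$

Each of these members has mass below $\eta/2$, and their total mass exceeds $\eta/2$. So some subset has mass strictly between $\eta/4$ and $\eta$. Find one by search and call it $\mathcal E(y)$.

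Since $y\in Y$, for each $a$ there is $a'\ne a$ with $\mu(ya')>0$. Thus $\operatorname{esc}(y,a)$ exists and can also be found by search.

We have built $q^{-k}$-block systems uniformly in $k$. By (F1), the semimeasures $\xi_k$ from Lemma 3 satisfy $M\ge\delta_k\xi_k$, where $\delta_k=ck^{-2}$. At each of the infinitely many early steps,

$$\sum_aM(a|y_j)\le\frac{2q\eta w_j}{\delta_kw_j}=\frac{2q\eta}{\delta_k}. \tag{2}$$

For large $k$ this is below $\varepsilon$. At an early step, the symbol of $\alpha$ following $y_j$ is $a(y_j)$. This proves (a). ∎

### 3.3 Proof of part (b)

Fix a symbol $0\in X$ and let $\theta=\mu(0)\in(0,1)$. For $k\ge2$ take

$$Y=X^*,\quad\mathcal C(y)=yX^k,\quad p_y(z)=\frac{\mu(z)}{\mu(y)},\quad\mathcal E(y)=\{y0^k\},\quad\eta=\theta^k.$$

Let $\operatorname{esc}(y,a)=ya'$ for the first $a'\ne a$. As before, $M\ge\delta_k\xi_k$ with $\delta_k=ck^{-2}$, and (2) holds at early steps.

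At an early step we also have $M(y_j0^k)\ge\delta_k\eta w_j$ and $M(y_j0)\le2\eta w_j$. Therefore

$$\prod_{l=1}^{k-1}M(0|y_j0^l)\ge\delta_k/2 .$$

So one of these predictions, each of which concerns an actual symbol of $\alpha$, is at least $(\delta_k/2)^{1/(k-1)}$.

Choose $k$ so large that $2q\theta^k/\delta_k<\varepsilon$ and $(\delta_k/2)^{1/(k-1)}>1-\varepsilon$. Random sequences obey the law of large numbers for consecutive blocks of length $k$, so early steps have limiting frequency $\theta^k$. Both sets in (b) therefore have lower density at least $\theta^k/k$. ∎

## 4. Proof of Theorem 2

We construct a randomness test that grows exponentially in the accumulated error. Each forecaster generates nonnegative *payments* when it disagrees with $\mu$. The test repeatedly reinvests these payments in the whole mixture.

Several ingredients have known sources. The formula for $W$ is exponential weighting with learning rate $1/2$, as in Vovk's aggregating method [10]. The link between square roots and Hellinger distance comes from [9]. Reinvestment resembles the variable-share algorithm of Herbster and Warmuth [1]. The passage from an expected to an individual bound follows [3, Lemma 13].

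### 4.1 Basic properties

Each $\nu_i$ is an enumerable semimeasure. Say that $i$ is *alive* at $x$ if $\nu_i(x)>0$. This condition is semidecidable, and once it is verified, $\nu_i(x)$ is known exactly.

The function $W$ is enumerable, and it is positive because the list contains the uniform forecaster. Kraft's inequality gives $W(\varnothing)\le1$. Minkowski's inequality gives

$$\Big(\sum_aW(xa)\Big)^{1/2}\le\sum_i\kappa_i\Big(\sum_a\nu_i(xa)\Big)^{1/2}\le W(x)^{1/2}.$$

So $W$ is a semimeasure.

Fix $\mu$ and a shortest program for it. From now on, all constants are independent of $\mu$ and of the observed string.

Let $\mu'$ be the average of $\mu$ and the uniform measure. We can compute positive rational probability vectors with $f(a|x)>(1-2^{-|x|-2})\mu'(a|x)$. This gives an index $i$ with $K(i)\le K(\mu)+O(1)$ and $\nu_i\ge\mu'/2\ge\mu/4$.

On the c.e. tree $T=\{x:\mu(x)>0\}$ define

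$$r_i(x)=\sqrt{\frac{\nu_i(x)}{\mu(x)}},\qquad u_i(x)=\kappa_ir_i(x),\qquad Z(x)=\sum_iu_i(x)=\sqrt{\frac{W(x)}{\mu(x)}}.$$

By the preceding paragraph, there is a constant $c>0$ such that

$$Z(\varnothing)\le1,\qquad Z(x)\ge\zeta:=c2^{-K(\mu)}\quad(x\in T). \tag{3}$$

Each $r_i^2$ is a nonnegative $\mu$-supermartingale.

### 4.2 Payments

Write $y^-$ for $y$ without its last symbol. Put $v_i(\varnothing)=1$. For nonempty $y\in T$, let $v_i(y)$ be the point of $[r_i(y),2r_i(y)]$ nearest to $v_i(y^-)$, and set

$$J_i(y)=\max\{0,v_i(y)-v_i(y^-)\}.$$

When $v_i$ increases, its new value is $r_i$. When it decreases, its new value is $2r_i$. In particular, $J_i(y)\le r_i(y)$.

For $x\preceq y$ in $T$ with $i$ alive at $x$, let

$$R_i(x,y)=\max_{x\preceq z\preceq y}\frac{r_i(z)}{r_i(x)}.$$

For $x\prec y$ in $T$ with $i$ alive at $y$, define

$$b_i(y)=r_i(y^-)\,h\big(f_i(\cdot|y^-),\mu(\cdot|y^-)\big)+\frac{(r_i(y)-r_i(y^-))^2}{r_i(y^-)}+J_i(y),$$

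$$g_i(x,y)=\frac{b_i(y)}{r_i(x)}+R_i(x,y)^{3/2}-R_i(x,y^-)^{3/2}.$$

Set $b_i(y)=g_i(x,y)=0$ if $y\notin T$ or $i$ is not alive at $y$.

These functions are nonnegative. They are also enumerable, uniformly from the program for $\mu$: wait until $\mu(y)>0$ and $\nu_i(y)>0$ are verified, and then compute their values.

**Lemma 4.** *For all $i$ and all $x\in T$,*

$$\sum_{y\succ x}\frac{\mu(y)}{\mu(x)}\,g_i(x,y)\le10.$$

**Proof.** We may assume that $i$ is alive at $x$. The sum is the expected total of $g_i$ along a continuation of $x$ drawn from $\mu$. We bound its parts separately.

*The first two terms of $b_i$.* Suppose $i$ is alive at $z$ and $f_i$ is defined at $z$. Put $H=h(f_i(\cdot|z),\mu(\cdot|z))$. For $a$ drawn from $\mu(\cdot|z)$,

$$\mathbb E\,r_i(za)=r_i(z)(1-H/2),\qquad \mathbb E\,\frac{(r_i(za)-r_i(z))^2}{r_i(z)}\le r_i(z)H.$$

So these two terms together have conditional expectation at most $4(r_i(z)-\mathbb E\,r_i(za))$. At all other $z$ they vanish, and the same bound holds. By telescoping, their expected total is at most $4r_i(x)$.

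*The term $J_i$.* We use the classical upcrossing argument. For $s>0$, let $N_s$ count the steps after $x$ with $v_i(y^-)<s\le v_i(y)$. The total of $J_i$ equals $\int_0^\infty N_s\,ds$.

At each counted step, $r_i\ge s$. Between two counted steps $v_i$ falls below $s$, and at that moment $r_i<s/2$. Apply (F3) to $r_i^2$, first from $x$ and then from each such fall. For $l\ge1$ this gives

$$\Pr(N_s\ge l)\le4^{-(l-1)}\min\{1,r_i(x)^2/s^2\}.$$

Summing over $l$ and integrating over $s$ bounds the expected total of $J_i$ by $\frac83r_i(x)$.

*The running maximum.* These increments telescope. By (F3), their expected total is

$$\mathbb E\sup_yR_i(x,y)^{3/2}-1\le\int_1^\infty s^{-4/3}\,ds=3.$$

Since $4+\frac83+3<10$, the lemma follows. ∎

### 4.3 The test

Reinvesting in the mixture would require division by $Z(x)$, which does not preserve enumerability. The test therefore guesses the order of magnitude of $Z(x)$.

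For $x\in T$, enumerate the family $(u_i(x))_i$ as a stream of nonnegative rational increments. For $m\in\mathbb Z$, stop the stream just before its total would exceed $2^m$. This gives uniformly enumerable numbers $u_i^m(x)$ such that

$$\sum_iu_i^m(x)\le2^m,\qquad u_i^m(x)=u_i(x)\ \text{ whenever }Z(x)\le2^m.$$

For $x\prec y$ in $T$ and $m,m'\in\mathbb Z$, let

$$\Gamma(x,m;y,m')=\frac1{500}\,2^{-|m-m'|/8}\,2^{-m}\sum_iu_i^m(x)g_i(x,y).$$

Since $\sum_{j\in\mathbb Z}2^{-|j|/8}<25$, Lemma 4 gives

$$\sum_{y\succ x,\ m'}\mu(y)\,\Gamma(x,m;y,m')\le\tfrac12\mu(x). \tag{4}$$

Let $m_0=\lceil\log_2\sum_i\kappa_i\rceil$. This is a fixed integer independent of $\mu$. A *chain* is a finite sequence

$$(\varnothing,m_0)=(y_0,l_0),\ (y_1,l_1),\dots,(y_k,l_k),\qquad k\ge0,$$

with $y_0\prec\dots\prec y_k$ in $T$ and integer labels $l_j$. Its *value* is the product of $\Gamma$ over consecutive pairs. Let $\varphi(y)$ be the total value of the chains whose last string is $y$.

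The function $\varphi$ is enumerable from the program for $\mu$. By (4), $\sum_y\mu(y)\varphi(y)\le\sum_{k\ge0}2^{-k}=2$. Hence

$$\xi(x)=\tfrac12\sum_y\varphi(y)\,\mu([x]\cap[y])$$

is an enumerable semimeasure. Applying (F1), we obtain for every $x\in T$

$$\sum_{y\preceq x}\varphi(y)\le\frac{2\xi(x)}{\mu(x)}\le2^{K(\mu)+d_\mu(x)+O(1)}. \tag{5}$$

### 4.4 The test grows exponentially

Fix $x\in T$ of length $n$. We abbreviate the prefix $x_{1:t}$ by $t$ in arguments and write $Z_t=Z(x_{1:t})$. Define

$$B_t=\sum_i\kappa_ib_i(t),\qquad\beta_t=\frac{B_t}{Z_t},\qquad e_t=\ln(1+\beta_t),\qquad S_\tau=\sum_{\tau<t\le n}e_t.$$

**Lemma 5.** $S_0=O(K(\mu)+d_\mu(x)+1)$.

**Proof.** We consider only chains along $x$ with the correct labels $m_t=\lceil\log_2Z_t\rceil$. For $\tau<t$ put

$$A_{\tau,t}=(Z_\tau/Z_t)^{9/8}\,\Gamma(x_{1:\tau},m_\tau;x_{1:t},m_t),$$

$$G_{\tau,t}=\sum_{i\text{ alive at }\tau}u_i(\tau)\big(R_i(\tau,t)^{3/2}-R_i(\tau,t-1)^{3/2}\big).$$

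With the correct label there is no truncation, so the sum over $i$ in $\Gamma$ equals $B_t+G_{\tau,t}$.

Write $z=Z_t/Z_\tau$. We have $2^{m_\tau}\le2Z_\tau$ and $|m_t-m_\tau|\le|\log_2z|+1$. With $c_1=1/2000$, it follows that

$$A_{\tau,t}\ge c_1z^{-9/8}\min\{z,1/z\}^{1/8}\,\frac{B_t+G_{\tau,t}}{Z_\tau}=c_1\max\{1,z\}^{-1/4}\,\frac{B_t+G_{\tau,t}}{Z_t}. \tag{6}$$

*An estimate on intervals.* Fix $\tau<s\le n$ and let

$$Q=\max_{\tau\le t\le s}\frac{Z_t}{Z_\tau}\ge1,\qquad\beta=\sum_{\tau<t\le s}\beta_t.$$

We have $\sum_iu_i(\tau)R_i(\tau,s)\ge QZ_\tau$, where the sum is over the $i$ alive at $\tau$. Telescoping and Jensen's inequality give

$$\sum_{\tau<t\le s}G_{\tau,t}\ge Z_\tau(Q^{3/2}-1).$$

Combining this with (6) and the arithmetic–geometric mean inequality,

$$\begin{aligned}\sum_{\tau<t\le s}A_{\tau,t}&\ge c_1\big(Q^{-1/4}\beta+Q^{-5/4}(Q^{3/2}-1)\big)\\&\ge c_1\big(Q^{-1/4}\beta+Q^{1/4}-1\big)\ \ge\ c_1\big(2\sqrt\beta-1\big).\end{aligned} \tag{7}$$

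*Backward induction.* Define

$$V_\tau=1+\sum_{\tau<t\le n}A_{\tau,t}V_t,\qquad L=(4/c_1)^4.$$

We claim that

$$V_\tau\ge\exp(S_\tau/L-1). \tag{8}$$

If $S_\tau\le L$, this follows from $V_\tau\ge1$. Otherwise let $s$ be the first time with $\sum_{\tau<t\le s}e_t>L$, and define $\beta$ as above. Since $\beta_t\ge e_t$, we have $\beta>L$. By the minimality of $s$,

$$S_t\ge S_\tau-L-\ln(1+\beta)\qquad(\tau<t\le s).$$

The induction hypothesis and (7) now give

$$\frac{V_\tau}{\exp(S_\tau/L-1)}\ \ge\ \frac{c_1\sqrt\beta}{\mathrm e\,(1+\beta)^{1/L}}\ \ge\ \frac{c_1\sqrt\beta}{\mathrm e\,(2\beta)^{1/4}}\ \ge\ \frac{c_1\beta^{1/4}}4\ \ge\ 1.$$

This proves (8).

*Conclusion.* The number $V_0$ is the sum of the products of $A$ over all correctly labelled chains along $x$. If such a chain ends at time $t$, its value is its $A$-product multiplied by $(Z_t/Z_0)^{9/8}$. By (3) and (8),

$$\sum_{y\preceq x}\varphi(y)\ge\zeta^{9/8}V_0\ge\zeta^{9/8}\exp(S_0/L-1).$$

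Comparison with (5) proves the lemma. ∎

### 4.5 From payments to prediction error

It remains to account for forecasters that become undefined. They cause errors without making payments. Let $D_t$ be the sum of $u_i(t-1)$ over the $i$ that are alive at $t-1$ but not at $t$.

*One step.* For $i$ alive at $t-1$, put $\pi_i=u_i(t-1)/Z_{t-1}$ and $\rho_i=r_i(t)/r_i(t-1)$. Then $\sum_i\pi_i=1$, and

$$\sqrt{W(a|x_{<t})}=\sum_i\pi_i\sqrt{f_i(a|x_{<t})},\qquad\sqrt{\frac{W(x_t|x_{<t})}{\mu(x_t|x_{<t})}}=\frac{Z_t}{Z_{t-1}}=\sum_i\pi_i\rho_i .$$

Apply convexity of the square to both terms of $\ell_t$. A forecaster that dies at step $t$ has Hellinger error $1$ and $\rho_i=0$. The others are covered by the first two terms of $b_i$. Since also $h\le2$,

$$\ell_t\le\min\Big\{3,\ \frac{B_t+2D_t}{Z_{t-1}}\Big\}. \tag{9}$$

Suppose $z=Z_t/Z_{t-1}\ge1$. Then

$$(z-1)^2\le\sum_i\pi_i\max\{0,\rho_i-1\}^2\le B_t/Z_{t-1}=\beta_tz.$$

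Hence $1+\beta_t\ge z-1+1/z\ge z/2$. So at every step, including those where $Z$ decreases,

$$\ln(Z_t/Z_{t-1})\le e_t+\ln2. \tag{10}$$

*Several steps.* Since $J_i\le r_i$ and $J_i\le b_i$,

$$\sum_i\kappa_iJ_i(t)\le Z_t\min\{1,\beta_t\}\le2Z_te_t.$$

Together with $r_i\le v_i\le2r_i$, this gives, for $\sigma\le s\le n$,

$$\sum_i\max_{\sigma\le t\le s}u_i(t)\le2Z_\sigma+2\sum_{\sigma<t\le s}Z_te_t. \tag{11}$$

*Epochs.* Partition the steps $1,\dots,n$ into consecutive epochs $(\sigma,\sigma']$, starting with $\sigma=0$. The endpoint $\sigma'$ is the first $t>\sigma$ with $Z_t/Z_\sigma\notin(1/4,4)$, or $n$ if there is no such $t$.

Call an epoch *rising* if $Z_{\sigma'}\ge4Z_\sigma$ and *falling* if $Z_{\sigma'}\le Z_\sigma/4$. Only the last epoch can be neither. For a given epoch write $E=\sum_{\sigma<t\le\sigma'}e_t$.

For $\sigma<t<\sigma'$, both $Z_{t-1}$ and $Z_t$ lie in $(Z_\sigma/4,4Z_\sigma)$. So (9) gives

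$$\ell_t\le16\min\{1,\beta_t\}+8D_t/Z_\sigma\le32e_t+8D_t/Z_\sigma.$$

Each forecaster dies at most once. Therefore (11), with $s=\sigma'-1$, gives

$$\sum_{\sigma<t<\sigma'}D_t\le(2+8E)Z_\sigma.$$

The last step of the epoch contributes at most $3$. Thus

$$\sum_{\sigma<t\le\sigma'}\ell_t\le19+96E. \tag{12}$$

*Counting epochs.* In a rising epoch, $Z$ is largest at $\sigma'$. So (11) gives $Z_{\sigma'}\le2Z_\sigma+2Z_{\sigma'}E$, and hence $E\ge1/4$. There are therefore at most $4S_0$ rising epochs.

By (10) and $Z_{\sigma'-1}<4Z_\sigma$, a rising epoch increases $\ln Z$ by at most $\ln8+E\le10E$. A falling epoch decreases $\ln Z$ by more than $1$. By (3), there are at most $10S_0+\ln(1/\zeta)$ falling epochs.

Summing (12) over all epochs,

$$\sum_{t=1}^n\ell_t\le96S_0+19\big(14S_0+\ln(1/\zeta)+1\big).$$

By Lemma 5 and (3), this is $O(K(\mu)+d_\mu(x)+1)$.

On a random sequence $\omega$ we have $d_\mu(\omega_{1:n})\le d_\mu(\omega)<\infty$ for all $n$. So $\sum_t\ell_t$ converges and satisfies the stated bound, and $\ell_t\to0$ gives convergence in ratio. This proves Theorem 2. ∎

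## 5. Sharpness

Neither parameter in Theorem 2 can be replaced by a sublinear function of itself.

**Proposition 6.** *There is $c>0$ with the following property. Let $P$ be any map from strings to sub-probability vectors, and let $n\ge1$. In each of the following two regimes, there are a computable $\mu$ and a $\mu$-random $\omega$ on which $P$ has total Hellinger error at least $cn$:*

*(i) $K(\mu)=O(n)$ and $d_\mu(\omega)=0$;*

*(ii) $K(\mu)=O(1)$ and $d_\mu(\omega)=O(n)$.*

**Proof.** For (i), choose $x_1,\dots,x_n$ successively with $P(x_t|x_{<t})\le1/2$. Let $\mu$ be the point mass at $\omega=x0^\infty$. Then $K(\mu)=O(n)$ and $d_\mu(\omega)=0$. Each of the first $n$ errors is at least $(1-2^{-1/2})^2$.

For (ii), fix two distinct computable i.i.d. measures with positive symbol probabilities $p_0$ and $p_1$. Every nonnegative vector $p$ satisfies

$$h(p,p_0)+h(p,p_1)\ge\tfrac12h(p_0,p_1).$$

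So for one of the two measures, call it $\mu$, the error of $P$ along $0^n$ is at least $n\,h(p_0,p_1)/4$. All prefixes of $0^n$ have deficiency $O(n)$. Continue the sequence by always choosing a symbol $a$ with $M(a|x)\le\mu(a|x)$. The ratio $M/\mu$ then never increases, so $d_\mu(\omega)=O(n)$. ∎

In Theorem 1(b), the sequence must depend on $\varepsilon$. Indeed, $M\ge c\mu$ everywhere, and $M\le2^{d_\mu(\alpha)}\mu$ along a random $\alpha$. Hence, for every $a$ and $n$,

$$M(a|\alpha_{<n})\ge c\,2^{-d_\mu(\alpha)}\mu(a).$$

On any one random sequence, the predictions of $M$ therefore stay bounded away from both $0$ and $1$.
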